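# On the sampling frequency needed to analyse jumps of arbitrary size of an Itō semimartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the truncated sequential empirical Lévy distribution function of a discretely observed Itō semimartingale obeys a functional central limit theorem. Hoffmann and Dette (2019) proved such a theorem for sampling schemes with $n\Delta_n^{1+\tau}\to0$, where $\tau<1/5$. We replace $\tau$ by an explicit exponent, which exceeds $4/7$ under their hypotheses and can be arbitrarily close to $1$. The new condition is necessary as well as sufficient, and no other estimator can relax it. We also obtain the minimax rate of convergence for every high-frequency sampling scheme. The multiplier bootstrap and the tests for abrupt and gradual changes are shown to be valid for all powers of the weight function for which the Gaussian limit exists.

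## 1 Introduction

Itō semimartingales are the standard model for time-continuous phenomena which combine diffusive movements with jumps. When such a process is observed on a fine grid, its jumps are usually identified with its large increments. Inference on the jump measure also requires a long time horizon, over which the errors of this identification accumulate. It is therefore a basic question how fine the grid has to be in relation to the horizon.

We observe $X_{i\Delta_n}$, $i=0,\dots,n$, where $\Delta_n\to0$, $T_n:=n\Delta_n\to\infty$ and

$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\int_{|z|\le1}z\,(\mu-\bar\mu)(ds,dz)+\int_0^t\!\int_{|z|>1}z\,\mu(ds,dz).\tag{1.1}$$

The coefficients $b$ and $\sigma$ are predictable, and $W$ is a Brownian motion. The Poisson random measure $\mu$ has compensator $\bar\mu(ds,dz)=g(s/T_n,dz)\,ds$ for a transition kernel $g$. All these objects may depend on $n$. For a weight function $\rho$ vanishing at the origin, the Lévy distribution function

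$$N_\rho(g;\theta,t)=\int_0^\theta\!\int_{-\infty}^t\rho(z)\,g(y,dz)\,dy,\qquad(\theta,t)\in[0,1]\times\mathbb R,$$

is estimated from the increments $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ by

$$N_\rho^{(n)}(\theta,t)=\frac1{T_n}\sum_{i\le n\theta}f_t(\Delta_i^nX),\qquad f_t(z)=\rho(z)\,1\{z\le t,\ |z|>v_n\}.$$

Truncation at a level $v_n\to0$ goes back to Mancini (2009).

For Lévy processes, Nickl et al. (2016) prove Donsker theorems under sampling conditions governed by the smoothness of the Lévy measure. For deterministic coefficients and jumps exceeding a fixed size, Bücher et al. (2017) need only $n\Delta_n^3\to0$. Hoffmann, Vetter and Dette (2018) admit random coefficients, still for jumps exceeding a fixed size. They assume differentiable Lévy densities, $m$ moments of $\sigma$ and $3m/(m+4)$ moments of $b$, and they require $n\Delta_n^{1+(m-2)/(m+1)}\to0$.

Much less is known when random coefficients and arbitrarily small jumps are present together. Hoffmann and Vetter (2017) require $n\Delta_n^{1+\tau}\to0$ with $\tau<1/16$. The strongest result known to us is that of Hoffmann and Dette (2019, Theorems 6.3 and 6.4), who treat time-varying kernels and reach $\tau<1/5$. They also impose a polynomial lower bound on $\Delta_n$. Their weight has to vanish at the origin to an order $p>\beta+1$, and often to a higher order, where $\beta$ bounds the jump activity. Their tests for changes in the jump behaviour rest on these two theorems.

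The present paper finds the exact conditions in this model. The exponent $\gamma$ below is given explicitly in (2.1).

1. For every $p>\beta$, the functional central limit theorem holds with a suitable truncation if $n\Delta_n^{1+2\gamma}\to0$. The horizon may grow arbitrarily slowly.
2. If $n\Delta_n^{1+2\gamma}\not\to0$, no estimator satisfies such a theorem throughout the model. The minimax rate is $T_n^{-1/2}+\Delta_n^\gamma$, without logarithmic factors.
3. For the bootstrap and the change point tests, $p>\beta/2$ suffices. We give the sampling condition under which the tests keep their level, and we show that beyond it their size tends to one.

The upper bounds compare each increment with the largest jump in its sampling interval. We use the classical device of bounding a Kolmogorov distance by balancing a window against Markov's inequality. At a fixed jump size this gives the exponent of Hoffmann, Vetter and Dette (2018). Here the window depends on the jump size, and uniformity comes from a bound on the overlap of random intervals. The lower bounds hide a change of the jump measure in the drift or the volatility. Related ideas occur in Jacod and Reiß (2014), where jumps hide a change of the volatility, and in work on Wasserstein contamination such as Chao and Dobriban (2023).

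Section 2 states the assumptions. Section 3 contains the limit theorems and their optimality, and Section 4 treats the change point tests. The main steps of the proofs are given in Section 5, and the auxiliary results are proved in Appendix A.

## 2 The basic assumptions

We write $\langle z\rangle=|z|\wedge1$. The symbols $\|\cdot\|$ and $\rightsquigarrow$ denote the norm and weak convergence in $\ell^\infty([0,1]\times\mathbb R)$.

**Definition 2.1.** Fix $\beta\in(0,2)$, $q\ge0$, $m_b>1$, $m_\sigma>2$ and $K>0$. The class $\mathcal P_n$ consists of all models (1.1) with the following properties.

1. For almost every $y$, the measure $g(y,dz)$ has a Lebesgue density $h_y$ with $h_y(z)\le K\langle z\rangle^{-1-\beta}$ and $\int_{|z|>1}|z|^qh_y(z)\,dz\le K$.
2. $E|b_s|^{m_b}\le K$ and $E|\sigma_s|^{m_\sigma}\le K$ for all $s\le T_n$.

Put $k_b=m_b-1$ and $k_\sigma=m_\sigma/2-1$. Let $p$ be the order of the weight function in Assumption 2.2 below. With minima over $j\in\{b,\sigma\}$ and $k_j/0=\infty$, define

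$$a=\min_j\frac{k_j}{m_j+1},\qquad w=\min_j\frac{k_j}{(m_j-\beta)_+},\qquad\gamma=\min\{a,\ w(p-\beta)\}.\tag{2.1}$$

Then $0<a\le w<1/2$, so that $\gamma=a$ whenever $p\ge\beta+1$. Further, let

$$\phi_j(x)=\big(\Delta_n^{k_j}x^{\beta-m_j}\big)^{1/(m_j+1)},\qquad\phi=\phi_b\vee\phi_\sigma,\qquad u_n=\Delta_n^w .$$

For $\Delta_n<1$ we have $\phi(1)=\Delta_n^a$, $\phi(u_n)=1$, and $\phi\le1$ on $[u_n,1]$. The proofs show that drift and volatility can blur the jumps near size $x$ over a distance $x\phi(x)$. The resulting error is of order

$$e_n=\Delta_n^a\vee\big(v_n^{p-\beta}\phi(v_n)\big).$$

**Assumption 2.2.**

(a) *The weight function.* The function $\rho$ is bounded and continuous, locally Lipschitz on $\mathbb R\setminus\{0\}$, and $\rho(0)=0$. For some $p>\beta/2$ and $L>0$ we have, almost everywhere, $|\rho'(z)|\le L|z|^{p-1}$ for $|z|\le1$ and $|\rho'(z)|\le L|z|^q$ for $|z|>1$.

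(b) *The observation scheme and the truncation.* $\Delta_n\to0$, $T_n\to\infty$ and $u_n\le v_n\to0$.

For the negative results only, we require that $p$ be the true order of $\rho$:

$$|\rho(z)|\ge cz^p\quad\text{for all }z\in(0,1]\text{ and some }c>0.\tag{2.2}$$

**Definition 2.3.** A sequence of models $P_n\in\mathcal P_n$ with kernels $g_n$ is *convergent* if $\|N_{\rho^2}(g_n)-N_{\rho^2}(g_0)\|\to0$ for some kernel $g_0$ satisfying Definition 2.1(1). In this case $\mathbb G_\rho$ denotes the tight centred Gaussian process with

$$E\,\mathbb G_\rho(\theta,t)\,\mathbb G_\rho(\theta',t')=N_{\rho^2}(g_0;\theta\wedge\theta',t\wedge t').$$

**Remark 2.4.** Under (2.2), this covariance is finite throughout the class only if $p>\beta/2$, and $N_\rho(g)$ is finite throughout the class only if $p>\beta$. These will be our only restrictions on $p$. To include the range $\beta/2<p\le\beta$ we use the truncated function

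$$N_{\rho,v_n}(g;\theta,t)=\int_0^\theta\!\int f_t(z)\,g(y,dz)\,dy.$$

It is linear in $\theta$ when the jump behaviour is constant, which is all that the tests need. If $\rho'$ is bounded at infinity, we may take $q=0$, and then no moments of the jumps are required.

## 3 Statistical inference for the Lévy distribution function

### 3.1 Weak convergence and the multiplier bootstrap

The following theorem is our main result.

**Theorem 3.1.** *Let Assumption 2.2 hold.*

*(a) If*

$$\sqrt{T_n}\,e_n\to0,\tag{3.1}$$

*then $\sqrt{T_n}\big(N^{(n)}_\rho-N_{\rho,v_n}(g_n)\big)\rightsquigarrow\mathbb G_\rho$ along every convergent sequence of models.*

*(b) Let $p>\beta$. If*

$$n\Delta_n^{1+2a}\to0\qquad\text{and}\qquad n\Delta_nv_n^{2(p-\beta)}\to0,\tag{3.2}$$

*then $\sqrt{T_n}\big(N^{(n)}_\rho-N_\rho(g_n)\big)\rightsquigarrow\mathbb G_\rho$ along every convergent sequence of models.*

*(c) Under (2.2) these conditions are necessary. There is a sequence of models in $\mathcal P_n$, with $g_n(y,\cdot)$ equal to one fixed Lévy measure, along which the conclusion of (a) implies (3.1) and the conclusion of (b) implies (3.2).*

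For $v_n=u_n$, condition (3.2) reads $n\Delta_n^{1+2\gamma}\to0$.

Next, let $\xi_1,\xi_2,\dots$ be i.i.d. with mean zero and variance one, defined on a separate probability space, and put

$$\hat G_n(\theta,t)=T_n^{-1/2}\sum_{i\le n\theta}\xi_if_t(\Delta_i^nX).$$

As in Kosorok (2008), $\hat G_n\rightsquigarrow_\xi\mathbb G_\rho$ means that

$$\sup_{h\in BL_1}|E_\xi h(\hat G_n)-Eh(\mathbb G_\rho)|\qquad\text{and}\qquad E_\xi h(\hat G_n)^*-E_\xi h(\hat G_n)_*\quad(h\in BL_1)\tag{3.3}$$

tend to zero in outer probability. Here $BL_1$ is the set of $1$-Lipschitz functions bounded by one, $E_\xi$ integrates over the multipliers, and the stars denote measurable majorants and minorants.

**Theorem 3.2.** *Under Assumption 2.2, $\hat G_n\rightsquigarrow_\xi\mathbb G_\rho$ along every convergent sequence of models.*

Thus the bootstrap needs neither (3.1) nor higher moments of the multipliers.

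**Remark 3.3** (*comparison with earlier work*). Assumption 2.3 of Hoffmann and Dette (2019) involves a parameter $\tau<1/5$. Among other things it prescribes $v_n\asymp\Delta_n^{\bar w}$ and

$$\bar w=\frac{1+5\tau}4,\qquad p>\beta+\frac1{2\bar w},\qquad m_b=\frac{6+10\tau}{3-5\tau},\qquad m_\sigma=\frac{6+10\tau}{1-5\tau}.$$

Their models, including the local alternatives, form convergent sequences in $\mathcal P_n$ with $q=p-1$ and a suitable $K$. Since $k_j-\bar wm_j=2\bar w>0$ for both $j$, we have $\bar w<w$, and so $v_n\ge u_n$ eventually. Moreover $2\bar w(p-\beta)>1>2a$. Hence (3.2) reduces to

$$n\Delta_n^{1+2a}\to0,\qquad 2a=\frac{4(1+5\tau)}{7+5\tau}\in\Big(\frac47,1\Big).$$

Theorems 3.1(b) and 3.2 therefore contain their Theorems 6.3 and 6.4. For the same process and the same estimator, $\tau$ is replaced by $2a$, and the polynomial lower bound on $\Delta_n$ disappears. We do not treat their alternative Assumption 6.1, which admits kernels without densities.

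### 3.2 Optimality among all estimators

**Theorem 3.4.** *Let $\rho$ satisfy Assumption 2.2(a) and (2.2) with $p>\beta$, and let $\Delta_n\to0$ and $T_n\to\infty$.*

*(a) With the infimum taken over all estimators,*

$$\inf_{\tilde N_n}\ \sup_{P\in\mathcal P_n}E_P\|\tilde N_n-N_\rho(g)\|\asymp T_n^{-1/2}+\Delta_n^\gamma .$$

*The rate is attained by $N_\rho^{(n)}$ with $v_n=u_n$.*

*(b) Estimators with $\sqrt{T_n}(\tilde N_n-N_\rho(g_n))\rightsquigarrow\mathbb G_\rho$ along every convergent sequence of models exist if and only if $n\Delta_n^{1+2\gamma}\to0$.*

The lower bounds use coefficients that react to the jumps. This is why they do not conflict with the weaker sampling conditions available for Lévy processes or deterministic coefficients.

## 4 Statistical inference for abrupt and gradual changes

We test the hypothesis $\mathbf H_0$ that $g_n(y,\cdot)=\nu$ for all $n$ and almost all $y$, where $\nu\ne0$ is an unknown Lévy measure. Let

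$$\Phi_n(F)=\sup_{(\zeta,\theta)\in D_n}\ \sup_{t\in\mathbb R}\Big|F(\zeta,t)-\frac\zeta\theta F(\theta,t)\Big|.$$

The choice $D_n=\{(i/n,1):0\le i\le n\}$ gives the CUSUM statistic of Hoffmann and Dette (2019) for abrupt changes. The choice $D_n=\{0\le\zeta\le\theta\le1,\ \theta>0\}$ gives their statistic for gradual changes. In either case let $\hat c_n$ be the conditional $(1-\alpha)$-quantile of $\Phi_n(\hat G_n)$ given the data, where $\alpha\in(0,1)$. The hypothesis is rejected if

$$\sqrt{T_n}\,\Phi_n(N_\rho^{(n)})\ge\hat c_n.\tag{4.1}$$

**Theorem 4.1.** *Let Assumption 2.2 hold, and let $\rho(z)\ne0$ for $z\ne0$.*

*(a) Suppose (3.1), and consider a convergent sequence of models. Under $\mathbf H_0$ the probability of (4.1) tends to $\alpha$. It tends to one if $\sqrt{T_n}\,\Phi_n(N_{\rho,v_n}(g_n))\to\infty$, and in particular for every fixed kernel that is not almost everywhere constant.*

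*(b) Suppose (2.2) and $\sqrt{T_n}\,e_n\to\infty$. There are models in $\mathcal P_n$ satisfying $\mathbf H_0$ under which the probability of (4.1) tends to one. Their observations have exactly the same law as under a convergent sequence of alternatives with $\Phi_n(N_{\rho,v_n}(g_n))\ge ce_n$ for some $c>0$. Consequently no test has both properties in (a).*

**Example 4.2** (*quadratic weights*). Let $\rho(z)=1\wedge z^2$, and suppose that every moment of $b_s$ and $\sigma_s$ is bounded uniformly in $s$ and $n$. The order $p=2$ is admissible in Assumption 2.3 of Hoffmann and Dette (2019) only for $\beta<3/5$, and their sampling condition forces $T_n=o(n^{1/6})$.

In our results $a$ and $w$ can be taken arbitrarily close to $1/2$. With $v_n=1/\log(1/\Delta_n)$, both tests are therefore valid for every $\beta<2$ as soon as $n\Delta_n^{2-\epsilon}\to0$ for some $\epsilon>0$. This admits horizons $T_n=n^s$ for all $s\in(0,1/2)$.

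## 5 Proofs

We write $\Delta,T,v,e$ for $\Delta_n,T_n,v_n,e_n$, grant Assumption 2.2, and take $n$ sufficiently large. The positive constants $C,c$ may change from line to line. They depend only on $\rho$ and on the parameters in Definition 2.1. We put

$$\eta=\tfrac12\min\Big\{\frac3{2m_\sigma+2},\ \frac{2-\beta}4\Big\}.$$

### 5.1 Main steps in the proofs

Let $J_i$ be the jump of largest absolute size in $I_i=((i-1)\Delta,i\Delta]$, with $J_i=0$ if there is no jump. It is almost surely unique, and $J_1,\dots,J_n$ are independent. The following four results are proved in Appendix A. The first replaces the increments by the $J_i$.

**Proposition 5.1.** *For every model in $\mathcal P_n$,*

$$E\sup_t\sum_{i=1}^n|f_t(\Delta_i^nX)-f_t(J_i)|\le C(Te+\log T).$$

*If $b=\sigma=0$, then $e$ may be replaced by $\Delta^\eta e$.*

The next lemma serves both for the estimator and for the bootstrap.

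**Lemma 5.2.** *For each $n$, let $(A_{ni},Z_{ni})$, $i\le n$, be independent pairs of real random variables, and put $\chi_{ni}(\theta,t)=A_{ni}1\{i\le n\theta,\ Z_{ni}\le t\}$. Suppose that*

1. *$\|\sum_iE\chi_{ni}^2-N_{\rho^2}(g_0)\|\to0$,*
2. *$\sum_iE[A_{ni}^2;\,|A_{ni}|>\epsilon]\to0$ for every $\epsilon>0$,*
3. *$\sum_i\|E\chi_{ni}\|^2\to0$.*

*Then $\sum_i(\chi_{ni}-E\chi_{ni})\rightsquigarrow\mathbb G_\rho$.*

**Proposition 5.3.** *Let $\bar N(\theta,t)=T^{-1}\sum_{i\le n\theta}f_t(J_i)$. For every model in $\mathcal P_n$,*

$$\|E\bar N-N_{\rho,v}(g)\|\le C\Delta^\eta e,\qquad E\|\bar N-E\bar N\|\le CT^{-1/2}.$$

*Along every convergent sequence of models, $\sqrt T(\bar N-E\bar N)\rightsquigarrow\mathbb G_\rho$.*

The negative results rest on a single construction. Put $\theta_n=\lfloor n/2\rfloor/n$.

**Proposition 5.4.** *Assume (2.2). There are a fixed Lévy measure $\nu_0\neq0$, Lévy measures $\nu_n$, intervals $U_n=(x_n,x_n+\epsilon_n]\subset(v,1)$ and models $P_n^0,P_n^1\in\mathcal P_n$ with the following properties.*

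1. *The kernel of $P_n^0$ is $g^0\equiv\nu_0$. Under $P^1_n$ we have $b=\sigma=0$, and the kernel $g_n^1(y,\cdot)$ equals $\nu_0$ for $y\le\theta_n$ and $\nu_n$ for $y>\theta_n$.*
2. *The vector $(X_{i\Delta})_{0\le i\le n}$ has the same law under $P_n^0$ and $P_n^1$.*
3. *We have $\nu_n\le\nu_0$ on $U_n$, and $\delta_n:=\int_{U_n}\rho\,d(\nu_n-\nu_0)$ satisfies $|\delta_n|\ge ce$.*
4. *$\int_{U_n}\rho^2d\nu_0\to0$ and $\int\rho^2d|\nu_n-\nu_0|\to0$. In particular, both sequences of models are convergent, with $g_0\equiv\nu_0$.*

Propositions 5.1 and 5.3 give the risk bound

$$E\|N_\rho^{(n)}-N_{\rho,v}(g)\|\le C(T^{-1/2}+e),\tag{5.1}$$

again with $\Delta^\eta e$ in place of $e$ if $b=\sigma=0$.

The function $\rho^2$ satisfies Assumption 2.2(a) with $2p$ in place of $p$. The corresponding value of $e$ is at most $\Delta^a\vee v^{2p-\beta}\to0$, and $\|N_{\rho^2,v}(g)-N_{\rho^2}(g)\|\le Cv^{2p-\beta}\to0$. The bounds in Proposition 5.3 and (5.1) therefore show that, along convergent sequences,

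$$\frac1T\sum_{i\le n\theta}Ef_t(J_i)^2\to N_{\rho^2}(g_0;\theta,t)\ \text{ uniformly},\qquad E\|N^{(n)}_{\rho^2}-N_{\rho^2}(g_0)\|\to0.\tag{5.2}$$

### 5.2 Proofs of the results in Section 3

**Proof of Theorem 3.1.** Part (a) follows from Propositions 5.1 and 5.3, because $\sqrt Te+T^{-1/2}\log T\to0$. For (b), note that (3.2) implies (3.1), since $\phi(v)\le1$, and that

$$\|N_\rho(g)-N_{\rho,v}(g)\|\le Cv^{p-\beta}.\tag{5.3}$$

For (c) we use the models $P_n^0$. Write $F[U_n]=F(1,x_n+\epsilon_n)-F(1,x_n)$. The maps $F\mapsto|F[U_n]|\wedge1$ are uniformly Lipschitz, and weak convergence to a tight limit is uniform over $BL_1$. For $g_0\equiv\nu_0$ we have $\operatorname{Var}\mathbb G_\rho[U_n]=\int_{U_n}\rho^2d\nu_0\to0$. Hence

$$F_n\rightsquigarrow\mathbb G_\rho\quad\Longrightarrow\quad F_n[U_n]\to0\ \text{ in probability}.\tag{5.4}$$

Under $P_n^1$, the variance of $\sqrt T\,\bar N[U_n]$ is at most $\int_{U_n}\rho^2d\nu_0\to0$. Propositions 5.1 and 5.3 with $b=\sigma=0$ then give

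$$\sqrt T\big(N_\rho^{(n)}-N_{\rho,v}(g_n^1)\big)[U_n]=o_P(1+\sqrt Te).$$

The same holds under $P_n^0$, because the observations have the same law. Thus, under $P_n^0$,

$$\sqrt T\big(N_\rho^{(n)}-N_{\rho,v}(g^0)\big)[U_n]=\sqrt T(1-\theta_n)\delta_n+o_P(1+\sqrt Te).$$

Since $U_n\subset(v,1)$, the left-hand side is unchanged if we centre by $N_\rho(g^0)$ when $p>\beta$. By (5.4) and $|\delta_n|\ge ce$, the conclusion of either (a) or (b) implies (3.1).

Suppose finally that the conclusion of (b) holds. Then (3.1) holds, which gives the first half of (3.2) and the conclusion of (a). At the point $(1,1)$, the processes in (a) and (b) have the same limit law and differ by the constant $\sqrt T\int_0^v\rho\,d\nu_0$. This constant must tend to zero. The measure $\nu_0$ constructed in Section A.5 has density $c_0z^{-1-\beta}$ on $(0,1]$, so by (2.2) the constant has modulus at least $c\sqrt Tv^{p-\beta}$. This gives the second half of (3.2). ∎

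**Proof of Theorem 3.2.** Realise all models on one probability space. By (5.2), every subsequence has a further subsequence along which $\|N^{(n)}_{\rho^2}-N_{\rho^2}(g_0)\|\to0$ almost surely. Fix such a realisation of the data, and apply Lemma 5.2 with $A_{ni}=T^{-1/2}\xi_if_\infty(\Delta_i^nX)$ and $Z_{ni}=\Delta_i^nX$.

Condition 1 holds by the choice of the subsequence, and condition 3 is trivial. The sum in condition 2 is at most $\|N^{(n)}_{\rho^2}\|\,E[\xi_1^2;|\xi_1|>c\epsilon\sqrt T]\to0$. So along the subsequence, $\hat G_n$ converges weakly to $\mathbb G_\rho$ for almost all data.

It remains to bound the quantities in (3.3) by measurable ones. Let $d$ be the intrinsic semimetric of $\mathbb G_\rho$, and let $\Pi$ map each index to a point of a finite net at $d$-distance less than $\delta$. Put

$$\omega(F)=2\wedge\sup_{d(s,s')<\delta}|F(s)-F(s')|.$$

As $d$ is continuous and $\hat G_n$ is right-continuous, $\omega(\hat G_n)$ is jointly measurable in the data and the multipliers. So is $h(\hat G_n\circ\Pi)$, which differs from $h(\hat G_n)$ by at most $\omega(\hat G_n)$. Both quantities in (3.3) are therefore at most $2E_\xi\omega(\hat G_n)+E\omega(\mathbb G_\rho)$ plus the bounded Lipschitz distance between the two laws on the net. This bound is measurable. It tends to zero almost surely as $n\to\infty$ along the subsequence and then $\delta\to0$. ∎

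**Proof of Theorem 3.4.** Take $v=u_n$, so that $e=\Delta^\gamma$. The upper bound in (a) follows from (5.1) and (5.3).

The models $P_n^0$ and $P_n^1$ give the same law of the observations, while $\|N_\rho(g^0)-N_\rho(g_n^1)\|\ge|\delta_n|/4$. By the triangle inequality, every estimator has risk at least $c\Delta^\gamma$ in one of them.

Next consider two compound Poisson processes with Lévy densities $c_11_{[1/2,1]}$ and $c_1(1+T^{-1/2})1_{[1/2,1]}$. For small $c_1\le1$ both belong to $\mathcal P_n$. Their laws on $[0,T]$ have Kullback–Leibler divergence at most $c_1/2$, hence total variation distance at most $1/2$. Their functions $N_\rho$ differ by at least $cT^{-1/2}$. Le Cam's two-point bound gives a risk of at least $cT^{-1/2}$, which completes (a).

Sufficiency in (b) is Theorem 3.1(b). For necessity, apply (5.4) to $\sqrt T(\tilde N_n-N_\rho(g^0))$ and to $\sqrt T(\tilde N_n-N_\rho(g_n^1))$. The law of $\tilde N_n$ is the same in both models, so $\sqrt T\delta_n\to0$. Hence $T\Delta^{2\gamma}\to0$. ∎

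### 5.3 Proofs of the results in Section 4

**Proof of Theorem 4.1.** Each $\Phi_n$ is a seminorm bounded by $2\|\cdot\|$, and it vanishes on functions that are linear in $\theta$. Let $\Phi$ be the same functional with index set $[0,1]\times\{1\}$ in the abrupt case, and let $\Phi=\Phi_n$ in the gradual case. The paths of $\mathbb G_\rho$ are continuous in $\theta$, uniformly in $t$, so $\Phi_n(\mathbb G_\rho)\to\Phi(\mathbb G_\rho)$ almost surely. Theorem 3.2 gives $\Phi_n(\hat G_n)\rightsquigarrow_\xi\Phi(\mathbb G_\rho)$. In particular $\hat c_n=O_P(1)$.

(a) Under $\mathbf H_0$, Theorem 3.1(a) shows that $\sqrt T\Phi_n(N_\rho^{(n)})$ converges in law to $\Phi(\mathbb G_\rho)$. This variable is the supremum norm of a non-zero tight centred Gaussian process. Its distribution function is therefore continuous, and strictly increasing on $[0,\infty)$ (Gaenssler et al., 2007, Corollary 1.3 and Remark 4.1). Hence $\hat c_n$ converges in probability to its $(1-\alpha)$-quantile, and the rejection probability tends to $\alpha$.

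The general statement on the power follows from (5.1) and $\hat c_n=O_P(1)$. Now let $g$ be a fixed non-constant kernel. Since $\rho\neq0$ off the origin, there is an interval $I$ with rational endpoints, bounded away from zero, such that $y\mapsto\int_I\rho(z)g(y,dz)$ is not almost everywhere constant. For large $n$, the increment of $N_{\rho,v}(g;\theta,\cdot)$ over $I$ does not depend on $v$. It is continuous and not linear in $\theta$, so $\liminf\Phi_n(N_{\rho,v}(g))>0$.

(b) Evaluating at $(\zeta,\theta)=(\theta_n,1)$ and at the endpoints of $U_n$ gives

$$\Phi_n(N_{\rho,v}(g_n^1))\ge\theta_n(1-\theta_n)|\delta_n|/2\ge ce.$$

By (5.1) with $b=\sigma=0$, we have $\|N_\rho^{(n)}-N_{\rho,v}(g_n^1)\|=o_P(e)$ under $P_n^1$. So the rejection probability tends to one under $P_n^1$. Every test has the same rejection probability under $P_n^1$ as under the null model $P_n^0$. ∎

## Appendix A: Proof of auxiliary results

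### A.1 The largest jump and the remaining jumps

Put $\psi(x)=(\Delta x^{-\beta})^{1/2}$, and note that $v\ge u_n\ge\sqrt\Delta$. A power function is bounded on an interval by its values at the endpoints. Hence

$$\phi_j(x)\le C,\qquad x^{p-\beta}\phi_j(x)\le Ce\qquad\text{for }x\in[v/100,1].\tag{A.1}$$

The ratio $\psi/\phi_\sigma$ is also a power function. It equals $\Delta^{3/(2m_\sigma+2)}$ at $x=1$. At the point $\Delta^{k_\sigma/(m_\sigma-\beta)}\in[\sqrt\Delta,u_n]$, where $\phi_\sigma=1$, it is at most $\Delta^{(2-\beta)/4}$. Thus $\psi\le C\Delta^{2\eta}\phi_\sigma$ on $[v/100,1]$. In particular $\psi\to0$ uniformly on this interval, and

$$\sup_{v/100\le x\le1}x^{p-\beta}\psi(x)+\int_{v/100}^1x^{p-\beta}\psi(x)\frac{dx}x\le C\Delta^\eta e.\tag{A.2}$$

The jump sizes in $I_i$ form a Poisson process with intensity $\Lambda_i(dz)=\bar\mu(I_i\times dz)$. This measure has density at most $K\Delta\langle z\rangle^{-1-\beta}$, and $\Lambda_i(\{|x|\ge|z|\})\le C\psi(\langle z\rangle)^2$. By the Mecke formula (Last and Penrose, 2017, Theorem 4.1),

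$$P(J_i\in dz)=\exp\big(-\Lambda_i(\{|x|\ge|z|\})\big)\,\Lambda_i(dz),\qquad z\ne0.\tag{A.3}$$

Moreover, given $J_i=z$, the other jump sizes form a Poisson process with intensity $\Lambda_i$ restricted to $(-|z|,|z|)$.

Write $R_i^b=\int_{I_i}b_s\,ds$ and $R_i^\sigma=\int_{I_i}\sigma_s\,dW_s$, and define $S_i$ by

$$\Delta_i^nX=J_i+S_i+R_i^b+R_i^\sigma .$$

The pairs $(J_i,S_i)$ are independent, since each depends only on the jumps in $I_i$.

**Lemma A.1.** *For $|z|\ge v/100$ and $x\in[v/6,1]$,*

$$E[\langle3S_i\rangle^2\mid J_i=z]\le C\langle z\rangle^2\psi(\langle z\rangle)^2,\tag{A.4}$$

$$P(3|S_i|>x,\ \langle J_i\rangle\le4x)\le C\psi(x)^4.\tag{A.5}$$

*Proof.* For $s\in[v/100,1]$, let $M(s)$ be the compensated sum of the jumps in $I_i$ of modulus less than $s$, and let $d(s)=\int_{s\le|y|\le1}y\,\Lambda_i(dy)$. Then $J_i+S_i$ equals $M(s)-d(s)$ plus the sum of the jumps of modulus at least $s$. Using $\beta<2$ and $s\ge\sqrt\Delta/100$, we have

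$$EM(s)^2\le Cs^2\psi(s)^2,\qquad|d(s)|\le C\Delta s^{-\beta/2}\int_0^1y^{-\beta/2}dy\le Cs\psi(s).$$

Take $s=\langle z\rangle$. Given $J_i=z$, the variable $M(s)$ keeps its law. Also $S_i=M(s)-d(s)$, unless a second jump exceeds one in modulus. That event has conditional probability at most $K\Delta$ and is possible only if $|z|>1$. This proves (A.4).

For (A.5) take $s=x/12$. By (A.4) and Chebyshev's inequality, the part of the event on which $|J_i|\ge s$ has probability at most $C\psi(s)^2\cdot\Delta x^{2-\beta}/x^2\le C\psi(x)^4$.

If $|J_i|<s$, then $S_i=M(s)-d(s)-J_i$, where $|d(s)|\le s$ for large $n$. So $3|S_i|>x$ forces $|M(s)|>2s$. For $|y|\le1$ and $\lambda\ge0$ we have $\exp(\lambda y)-1-\lambda y\le y^2\exp(\lambda)$. The exponential formula for Poisson integrals therefore gives

$$E\exp(\pm\lambda M(s)/s)\le\exp\big(C\psi(s)^2\exp(\lambda)\big).$$

Choosing $\exp(\lambda)=\psi(s)^{-2}$ yields $P(|M(s)|>2s)\le C\psi(s)^4$. ∎

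### A.2 The overlap of random intervals

For non-negative random variables $r=(r_i)_{i\le n}$ define

$$V_i(t)=\langle J_i\rangle^p\,1\{|J_i|>v/2,\ |J_i-t|\le r_i\le\langle J_i\rangle/2\},\qquad Q(r)=\sup_t\sum_iV_i(t).$$

Since $\langle\cdot\rangle$ is $1$-Lipschitz,

$$V_i(t)\ne0\quad\Longrightarrow\quad v/4\le\langle J_i\rangle/2\le\langle t\rangle\le3\langle J_i\rangle/2.\tag{A.6}$$

**Lemma A.2.** *If the pairs $(J_i,r_i)$ are independent, then*

$$EQ(r)\le2\bar V+C\log T,\qquad\text{where }\bar V=\sup_t\sum_iEV_i(t).$$

*Proof.* Each $V_i$ is a non-negative multiple of the indicator of a closed interval. So if $Q(r)>0$, the supremum is attained at a left endpoint $t_l=J_l-r_l$ with $V_l(t_l)\ne0$.

Fix $l$ and condition on a value of $(J_l,r_l)$ with $V_l(t_l)\neq0$. By (A.6), all $V_i(t_l)$ lie in $[0,B]$, where $B=3^p\langle J_l\rangle^p$. Those with $i\ne l$ are conditionally independent, and their means sum to at most $\bar V$. As $\exp(y)\le1+2y$ on $[0,1]$,

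$$E\Big[\exp\Big(\sum_iV_i(t_l)/B\Big)\,\Big|\,J_l,r_l\Big]\le\exp(1+2\bar V/B).$$

Markov's inequality, a union bound over $l$, and (A.3) give, for $y\ge1$,

$$P(Q(r)>2\bar V+y)\le\sum_l\int\exp\big(1-3^{-p}y\langle z\rangle^{-p}\big)\Lambda_l(dz)\le CT\exp(-cy).$$

The last step uses $2y\langle z\rangle^{-p}\ge y+\langle z\rangle^{-p}$ and $\int\exp(-c\langle z\rangle^{-p})\Lambda_l(dz)\le C\Delta$. Integration over $y$ proves the claim. ∎

### A.3 Proof of Proposition 5.1

*Step 1: a pathwise bound.* Let $|x-z|\le r$, and recall that $|\rho|\le C\langle\cdot\rangle^p$.

If $r>\langle z\rangle/2$, then $\langle x\rangle\vee\langle z\rangle\le3\langle r\rangle$. Therefore $|f_t(x)-f_t(z)|\le C\langle r\rangle^p1\{r>v/3\}$.

If $r\le\langle z\rangle/2$, then $f_t(x)=f_t(z)=0$ unless $|z|>v/2$. The indicators in $f_t(x)$ and $f_t(z)$ can differ only if one of $t,v,-v$ lies within distance $r$ of $z$. Furthermore, $|\rho(x)-\rho(z)|$ is at most $C|z|^{p-1}r$ for $|z|\le1$, and at most $C(1\wedge|z|^qr)$ for $|z|>1$.

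Apply this with $x=\Delta_i^nX$, $z=J_i$, and $r$ the largest of $3|S_i|$, $3|R_i^b|$ and $3|R_i^\sigma|$. We obtain

$$\sup_t\sum_i|f_t(\Delta_i^nX)-f_t(J_i)|\le C\sum_r\big(\Sigma_1(r)+\Sigma_2(r)+\Sigma_3(r)+Q(r)\big).$$

Here $r$ runs through the three sequences $(3|S_i|)$, $(3|R_i^b|)$ and $(3|R_i^\sigma|)$, and

$$\begin{aligned}
\Sigma_1(r)&=\sum_i\langle r_i\rangle^p\,1\{r_i>v/3,\ r_i>\langle J_i\rangle/2\},\\
\Sigma_2(r)&=\sum_i|J_i|^{p-1}\langle r_i\rangle\,1\{v/2<|J_i|\le1\},\\
\Sigma_3(r)&=\sum_i\big(1\wedge|J_i|^q\langle r_i\rangle\big)1\{|J_i|>1\}.
\end{aligned}$$

*Step 2: the remaining jumps.* Let $r_i=3|S_i|$. Integration over $x\in(\langle r_i\rangle/2,\langle r_i\rangle)$ shows that the $i$-th term of $\Sigma_1$ is at most

$$C\int_{v/6}^1x^{p-1}1\{r_i>x,\ \langle J_i\rangle\le4x\}\,dx.$$

Since $n\psi(x)^2=Tx^{-\beta}$, Lemma A.1 and (A.3) give

$$E\Sigma_1\le CT\int_{v/6}^1x^{p-\beta}\psi(x)^2\frac{dx}x,\qquad E\Sigma_2\le CT\int_{v/2}^1x^{p-\beta}\psi(x)\frac{dx}x,\qquad E\Sigma_3\le CT\psi(1).$$

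For $x=\langle t\rangle\ge v/4$, we obtain from (A.4), (A.6) and Chebyshev's inequality that

$$\sum_iEV_i(t)\le CTx^{p-1-\beta}\int_{\mathbb R}\Big(1\wedge\frac{x^2\psi(x)^2}{(z-t)^2}\Big)dz\le CTx^{p-\beta}\psi(x).$$

By Lemma A.2 and (A.2), the four terms together have expectation at most $C(T\Delta^\eta e+\log T)$. This proves the assertion for $b=\sigma=0$.

*Step 3: drift and volatility.* Let $j\in\{b,\sigma\}$, $r_i=3|R_i^j|$, $m=m_j$ and $k=k_j$. Jensen's inequality and the Burkholder–Davis–Gundy inequality give

$$\sum_iEr_i^m\le CT\Delta^k.$$

We use no other property of the $r_i$, so their dependence on the jumps is arbitrary. The identity $\Delta^kx^{-m}=x^{-\beta}\phi_j(x)^{m+1}$ and (A.1) will be used throughout.

First,

$$E\Sigma_1\le CT\Delta^k\sup_{v/3\le x\le1}x^{p-m}=CT\sup_{v/3\le x\le1}x^{p-\beta}\phi_j(x)^{m+1}\le CTe.$$

Next, let $m'=m/(m-1)$. Hölder's inequality and (A.3) give

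$$E\Sigma_2\le CT\Big(\int_{v/2}^1\big[\Delta^{k/m}x^{p-1-\beta/m'}\big]^{m'}\frac{dx}x\Big)^{1/m'}\le CTe\Big(\int_{v/2}^1\phi_j(x)^{1/(m-1)}\frac{dx}x\Big)^{1/m'},$$

because the square bracket equals $x^{p-\beta}\phi_j(x)^{1+1/m}$. The last integral is bounded. Indeed, for $m>\beta$ it is at most $C\phi_j(v/2)^{1/(m-1)}$, and for $m\le\beta$ it is at most $C\Delta^{a/(m-1)}\log(1/\Delta)$.

For $\Sigma_3$ we use $1\wedge|z|^qr\le|z|^q\phi_j(1)+(r/\phi_j(1))^m$. This gives $E\Sigma_3\le CT\phi_j(1)\le CTe$.

Finally, put $\tilde r_i=\langle J_i\rangle\min\{\phi_j(\langle J_i\rangle),1/2\}$ if $|J_i|>v/2$, and $\tilde r_i=0$ otherwise. An index $i$ that contributes to $Q(r)$ satisfies either $r_i\le\tilde r_i$ or $r_i>\langle J_i\rangle\phi_j(\langle J_i\rangle)$. Therefore

$$Q(r)\le Q(\tilde r)+\Big(\sup_{v/2\le x\le1}x^{p-m}\phi_j(x)^{-m}\Big)\sum_ir_i^m.$$

The second term has expectation at most $CT\sup_{v/2\le x\le1}x^{p-\beta}\phi_j(x)\le CTe$.

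The pairs $(J_i,\tilde r_i)$ are independent. For these pairs, (A.6) shows that $V_i(t)\ne0$ confines $J_i$ to an interval of length at most $Cx\phi_j(x)$ around $t$, where $x=\langle t\rangle\ge v/4$. Hence

$$\sum_iEV_i(t)\le CTx^{p-1-\beta}\cdot x\phi_j(x)\le CTe.$$

Lemma A.2 gives $EQ(\tilde r)\le C(Te+\log T)$. ∎

### A.4 Proofs of Lemma 5.2 and Proposition 5.3

**Proof of Lemma 5.2.** We use the bracketing central limit theorem of van der Vaart and Wellner (1996, Theorem 2.11.9). It concerns row-wise independent processes $\chi_{ni}$ with finite second moments, indexed by a totally bounded semimetric space with semimetric $d$. Their centred sum is asymptotically tight, and converges weakly if its marginals do, under the following conditions.

- (i) $\sum_iE[\|\chi_{ni}\|;\,\|\chi_{ni}\|>\epsilon]\to0$ for every $\epsilon>0$.
- (ii) $\sup_{d(s,s')<\kappa_n}\sum_iE(\chi_{ni}(s)-\chi_{ni}(s'))^2\to0$ for every $\kappa_n\downarrow0$.
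- (iii) $\int_0^{\kappa_n}\sqrt{\log\mathcal N_n(\epsilon)}\,d\epsilon\to0$ for every $\kappa_n\downarrow0$.

Here $\mathcal N_n(\epsilon)$ is the least size of a partition whose cells $B$ all satisfy $\sum_iE\sup_{s,s'\in B}(\chi_{ni}(s)-\chi_{ni}(s'))^2\le\epsilon^2$.

The functions $H_n=\sum_iE\chi_{ni}^2$ and $H=N_{\rho^2}(g_0)$ are distribution functions of measures $\pi_n$ and $\pi$ on $[0,1]\times\mathbb R$ with bounded total mass. Take

$$d(s,s')^2=H(s)+H(s')-2H(s\wedge s').$$

The sum in (ii) is at most $d(s,s')^2+4\|H_n-H\|$, so (ii) holds. Condition (i) follows from assumption 2.

For $\epsilon<1$, split each of the two axes into at most $C\epsilon^{-2}$ pieces. Each piece is either a single point or an open interval of marginal $\pi_n$-mass at most $\epsilon^2/2$. On a product of two pieces, $\chi_{ni}$ varies by at most $|A_{ni}|$. It varies only if $i/n$ or $Z_{ni}$ lies in the corresponding piece and that piece is an interval. Hence $\mathcal N_n(\epsilon)\le C\epsilon^{-4}$, which gives (iii). The same construction for $\pi$ shows total boundedness.

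By assumptions 1 and 3, the covariances converge to $H(s\wedge s')$. The marginals converge by the Lindeberg–Feller theorem. ∎

**Proof of Proposition 5.3.** We have $T^{-1}\sum_{i\le n\theta}\int f_t\,d\Lambda_i=N_{\rho,v}(g;\lfloor n\theta\rfloor/n,t)$. The exponential in (A.3) differs from one by at most $C\psi(\langle z\rangle)^2$. Rounding changes $\theta$ by at most $1/n\le\Delta\le\psi(\langle z\rangle)^2$. Thus, by (A.2),

$$\|E\bar N-N_{\rho,v}(g)\|\le C\int_v^1x^{p-\beta}\psi(x)^2\frac{dx}x+C\psi(1)^2\le C\Delta^\eta e.$$

Let $\varepsilon_i$ be independent random signs, and condition on the $J_i$. Then $\sup_t|\sum_{i\le l}\varepsilon_if_t(J_i)|$ is a submartingale in $l$. For $l=n$ it is bounded by a maximum of partial sums, once the $J_i$ are arranged in increasing order. Symmetrisation and two applications of Doob's $L^2$ inequality give

$$E\|\bar N-E\bar N\|\le\frac8T\Big(\sum_iE\rho(J_i)^2\Big)^{1/2}\le CT^{-1/2},$$

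where we used $2p>\beta$.

Finally, apply Lemma 5.2 with $A_{ni}=T^{-1/2}f_\infty(J_i)$ and $Z_{ni}=J_i$. Condition 1 is the first half of (5.2), which uses only the bias bound just proved. Condition 2 holds because $|A_{ni}|\le CT^{-1/2}$. Condition 3 follows from

$$(E|A_{ni}|)^2\le P(|J_i|>v)\,EA_{ni}^2\le C\psi(v)^2EA_{ni}^2.\qquad∎$$

### A.5 Proof of Proposition 5.4

*The measures.* Let $\nu_0(dz)=c_0z^{-1-\beta}1_{(0,1]}(z)\,dz$. The constant $c_0\in(0,1]$ is fixed below, and until then $C$ does not depend on it. Choose $x\in\{v,1/2\}$ such that $x^{p-\beta}\phi(x)\ge ce$, and choose $j\in\{b,\sigma\}$ with $\phi_j(x)=\phi(x)$. Put

$$\epsilon=x\phi(x)/4\le x/4,\qquad U=(x,x+\epsilon].$$

Let $\Gamma$ be the point mass at $\epsilon$ if $j=b$, and the normal law with mean zero and variance $\epsilon^2$ if $j=\sigma$. With $\nu_U$ the restriction of $\nu_0$ to $U$, define

$$\nu_n=\nu_0+\tfrac12(\nu_U*\Gamma-\nu_U),\qquad\bar b=\int_{|z|\le1}z\,(\nu_n-\nu_0)(dz).$$

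Together with $X_0=0$, this determines $P_n^1$.

*The null model.* Under $P_n^0$, let $X_0=0$ and let $W$ be independent of $\mu$. On the first $\lfloor n/2\rfloor$ sampling intervals put $b=\sigma=0$. For every later $i$, split $I_i$ into its first half $I_i'$ and its second half $I_i''$, both open on the left, and let $L_i=\mu(I_i'\times U)$. For $s\in I_i$ put

$$\begin{aligned}
&b_s=-\bar b+2\epsilon L_i\Delta^{-1}1_{I_i''}(s),&&\sigma_s=0,&&\text{if }j=b,\\
&b_s=-\bar b,&&\sigma_s=\epsilon\,(2L_i/\Delta)^{1/2}1_{I_i''}(s),&&\text{if }j=\sigma.
\end{aligned}$$

These coefficients are predictable.

*Equality of the laws.* The increments are independent in both models, and the first $\lfloor n/2\rfloor$ of them have the same law. Consider a later increment under $P_n^0$. Given $\mu$, the variable $R_i^b+R_i^\sigma+\bar b\Delta$ is distributed as a sum of $L_i$ independent variables with law $\Gamma$. Let $\hat\Gamma$ be the characteristic function of $\Gamma$. By the exponential formula, the increment has characteristic exponent

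$$\Delta\int\big(\mathrm e^{\mathrm i\lambda z}-1-\mathrm i\lambda z1_{\{|z|\le1\}}\big)\nu_0(dz)+\frac\Delta2\int_U\mathrm e^{\mathrm i\lambda z}\big(\hat\Gamma(\lambda)-1\big)\nu_0(dz)-\mathrm i\lambda\bar b\Delta.$$

Since $\nu_n-\nu_0$ has total mass zero, this equals

$$\Delta\int\big(\mathrm e^{\mathrm i\lambda z}-1-\mathrm i\lambda z1_{\{|z|\le1\}}\big)\nu_n(dz),$$

which is the exponent under $P_n^1$. This proves property 2.

*Membership in $\mathcal P_n$.* The density $h^*$ of $\nu_U*\Gamma$ is at most $c_0x^{-1-\beta}$ everywhere. For $|z|\ge3x$ it vanishes if $j=b$, and it is at most $c_0x^{-1-\beta}\exp(-2z^2/x^2)$ if $j=\sigma$. So $\nu_n$ has density at most $Cc_0|z|^{-1-\beta}\exp(-z^2)$.

The variable $L_i$ is Poisson with mean $\Delta\nu_0(U)/2\le c_0\Delta\epsilon x^{-1-\beta}\le1$. Each of its moments is therefore at most a constant multiple of its mean. It follows that both $E(2\epsilon L_i/\Delta)^{m_b}$ for $j=b$ and $E|\sigma_s|^{m_\sigma}$ for $j=\sigma$ are bounded by

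$$Cc_0\Delta^{-k_j}\epsilon^{m_j+1}x^{-1-\beta}\le Cc_0\Delta^{-k_j}x^{m_j-\beta}\phi_j(x)^{m_j+1}=Cc_0.$$

If $j=b$, then $\bar b=E[\epsilon L_i/\Delta]$, so $|\bar b|^{m_b}\le Cc_0$ by Jensen's inequality. If $j=\sigma$, then $\bar b=-\int_{|z|>1}z\,\nu_n(dz)$, so $|\bar b|\le Cc_0$. We now fix $c_0$, independently of $n$, so small that both models belong to $\mathcal P_n$.

*Separation.* If $j=b$, then $h^*=0$ on $U$. If $j=\sigma$, then for $z\in U$,

$$h^*(z)\le(2\pi)^{-1/2}c_0x^{-1-\beta}\le(2\pi)^{-1/2}(5/4)^3c_0z^{-1-\beta}\le0.8\,c_0z^{-1-\beta}.$$

In both cases $\nu_0-\nu_n\ge\nu_0/10$ on $U$. By (2.2) and continuity, $\rho$ has constant sign on $(0,1]$. Hence

$$|\delta_n|\ge cx^p\nu_0(U)\ge cx^{p-\beta}\phi(x)\ge ce,$$

which is property 3. Finally,

$$\int\rho^2\,d(\nu_U+\nu_U*\Gamma)\le Cx^{2p}\nu_0(U)\le Cx^{2p-\beta}\phi(x)\le C(v^{2p-\beta}+\Delta^a)\to0.$$

This gives property 4. ∎
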